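\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\bpf}{\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{10pt}}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{df}[tm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cmbar}{\overline{\cm}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\widetilde}

\begin{document}
\pagestyle{plain}
\title{The moduli space of real curves, Berezinians, and the analogues of Faber's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

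\begin{abstract}
We study the ring generated by the $\ka$-classes in the rational cohomology of the moduli space of real curves of genus $g$. The cohomology of the quotient of a real curve by conjugation is a superalgebra of rank $1|g$, and a residue calculation gives a polynomiality property for the inverse square root of its Berezinian. After an implicit change of variables, this becomes a degree bound for a generating series of tautological classes. It follows that the ring vanishes above cohomological degree $g-2$, which is half of Looijenga's bound, and that its top intersections obey a closed formula. For curves without real points, or equivalently for the mapping class group of the closed non-orientable surface with $g+1$ crosscaps, we show that the vanishing is sharp, determine the top group, and prove that the ring is Gorenstein exactly when $g\le 11$.
\end{abstract}
\maketitle

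\part{INTRODUCTION AND SUMMARY OF RESULTS}

The paper has three parts. This one states the problem and the theorems. Part~\ref{partB} constructs relations among tautological classes of real curves, and families on which these classes can be evaluated. Part~\ref{partC} solves the relations by means of generating series.

\section{Summary of results}

Faber's conjectures \cite{Fa} ask three questions about the tautological ring of $\cm_g$: where it stops, what its top intersections are, and whether it satisfies Poincar\'e duality. We answer the same questions for the mapping class groups of closed non-orientable surfaces. The relations that we find hold for all real curves.

Let $S$ be the quotient of a real curve of genus $g\ge2$ by complex conjugation. On the moduli space of real curves of this topological type, the odd $\ka$-classes vanish rationally. Let $R^*(S)$ be the ring generated by the classes $\zeta_d=\frac12\ka_{2d}$, graded so that $R^d(S)$ lies in $H^{4d}$. Throughout,
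$$h:=\lfloor g/2\rfloor,\qquad r:=\lfloor (g-2)/4\rfloor .$$
We prove the following.

\begin{itemize}
\item[\textbf{(I)}] $R^d(S)=0$ for $d>r$ (Theorem~\ref{vanish}).
\item[\textbf{(II)}] There is a closed formula for all monomials of degree $r$, in terms of one class if $g\equiv2,3\pmod 4$ and two classes otherwise (Theorem~\ref{numbers}).
\item[\textbf{(III)}] Let $S$ be the closed non-orientable surface with $g+1$ crosscaps. Then $\zeta_d\neq0$ if and only if $g\ge4d+2$, the formula in (II) gives all relations in degree $r$, and $R^*(S)$ is Gorenstein if and only if $g\le11$ (Theorem~\ref{sharp}).
\end{itemize}

\subsection{Motivation}
By work of Wahl \cite{Wa} and of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}, the stable rational cohomology of the non-orientable mapping class groups is $\Q[\zeta_1,\zeta_2,\ldots]$. Thus, for closed $S$, the ring $R^*(S)$ is the part of the stable cohomology that is visible in a given genus. Two earlier results bound it. Homological stability, in Randal-Williams's range \cite{R2}, shows that there are no relations up to cohomological degree about $g/3$. Looijenga's theorem \cite{Lo}, applied to the complex curve, gives vanishing above degree $2g-4$. We know of no earlier determination of the top degree, or of the top group, in general genus.

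\subsection{Background}
For $\cm_g$, the top degree was found by Looijenga \cite{Lo} and Faber \cite{Fa}. The intersection number formula follows from work of Getzler and Pandharipande \cite{GP} and Givental \cite{Gi}, and has direct proofs in \cite{LX,BS}. Pixton \cite{P2} recently disproved the Gorenstein property in genus $25$. For $\cm_{g,n}$ the top degree and the top group are found in \cite{Io,BSZ}. These results on pointed curves govern the real curves for which $S$ is orientable, so it is the non-orientable case that is new here. The classes $\zeta_d$ are, up to sign, those studied by Ebert and Randal-Williams \cite{ER}.

Several of our tools have precedents. That relations can be extracted from the finite rank of $H^1$ of the fibre is due to Morita \cite{Mo}; see also \cite{R1,Gr,PTY}. Randal-Williams \cite{R3} treats $\ka$-classes as traces on the cohomology of the fibre. Cancellation of poles between two branches is the mechanism behind the relations of Pandharipande, Pixton and Zvonkine \cite{PPZ1}, and our bound on the number of factors parallels one in \cite{PPZ2}. Faber's formula has been deduced from tautological relations in \cite{P1,GZ}. An implicit change of variables that makes a generating series polynomial is used by Goulden, Jackson and Vakil \cite{GJV} to prove that formula for up to three points.

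\subsection{Outline of paper}
Section~\ref{intro} contains the definitions and the theorems. The proofs combine an upper bound with a lower bound.

$\bullet$ The surface $S$ has no rational cohomology in degree $2$. In Section~\ref{ber} we use this to show that a certain power series is a polynomial. Pairing its vanishing coefficients with diagonal classes gives relations.

$\bullet$ In Section~\ref{fam} we turn the marked points of a complex curve into crosscaps. Hodge integrals then give linear functionals on $R^*(S)$.

Section~\ref{change} puts the relations in their final form and proves (I). Sections~\ref{top} and~\ref{last} prove (II) and (III). The residue calculation is in Appendix~\ref{app}, and the notation is listed in Appendix~\ref{gloss}.

\section{Introduction}\label{intro}

\subsection{Geometric background}
Cohomology has rational coefficients unless others are shown. From now on $S$ is a compact connected surface that is non-orientable or has non-empty boundary, with first Betti number $g\ge2$. Thus $H^2(S)=0$ and $\chi(S)=1-g$.

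The \emph{double} $\wt S$ is obtained from the orientation cover of $S$ by identifying the two preimages of each boundary point. It is a closed oriented surface of genus $g$, with an orientation-reversing involution $\iota$ and quotient $S$. The moduli space of real curves of type $(\wt S,\iota)$ has the same rational cohomology as $B\Diff(S)$, and as the mapping class group $\pi_0\Diff(S)$. Diffeomorphisms are not required to fix the boundary. The real curve has no real points precisely when $S$ is closed.

A smooth $S$-bundle $\pi\colon E\to B$ has a fibrewise double $\wt\pi\colon\wt E\to B$. Let $\psi$ be minus the Euler class of the vertical tangent bundle of $\wt E$, and let $\ka_i=\wt\pi_*\psi^{i+1}$. Since $\iota^*\psi=-\psi$ and $\wt\pi_*\iota^*=-\wt\pi_*$, we have $\ka_i=0$ for odd $i$. The invariant class $p:=\psi^2$ comes from $E$, where it is the first Pontryagin class of the vertical tangent bundle.

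\subsection{The tautological ring}

\begin{df}
Let $\zeta_d:=\frac12\ka_{2d}\in H^{4d}(B\Diff(S))$. The \emph{tautological ring} $R^*(S)$ is the $\Q$-subalgebra generated by $\zeta_1,\zeta_2,\ldots$, with $\zeta_d$ in degree $d$.
\end{df}

Note that $\zeta_0=g-1$. For positive integers $d_1,\ldots,d_\ell$, define the symbol
\begin{equation}\label{symbol}
\langle d_1,\ldots,d_\ell\rangle:=\frac{\prod_i(4d_i+1)!!}{(g-2+\ell)!}\sum_{\sigma\in\mathfrak S_\ell}\ \prod_{c\text{ a cycle of }\sigma}\zeta_{d_c},\qquad d_c:=\sum_{i\in c}d_i .
\end{equation}
This is a non-zero multiple of $\zeta_{d_1}\cdots\zeta_{d_\ell}$ plus monomials with fewer factors. So in each degree, the symbols with at most $\ell$ parts and the monomials with at most $\ell$ factors have the same span.

\begin{tm}[Vanishing]\label{vanish}
For $d\ge1$, the group $R^d(S)$ is spanned by monomials with at most $h-2d$ factors. In particular, $R^d(S)=0$ for $d>r$.
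\end{tm}

\begin{tm}[Intersection numbers]\label{numbers}
Let $r\ge1$. There are classes $X,Y\in R^r(S)$ such that
$$\langle d_1,\ldots,d_\ell\rangle=X+Y\sum_{i=1}^{\ell}\frac{d_i}{4d_i+3}\qquad\text{whenever }d_1+\cdots+d_\ell=r .$$
If $g\equiv2,3\pmod4$, then one may take $Y=0$.
\end{tm}

\begin{tm}[Top group and pairing]\label{sharp}
Let $S$ be the closed non-orientable surface with $g+1$ crosscaps.
\begin{enumerate}
\item[a)] $\zeta_d\ne0$ if and only if $g\ge4d+2$.
\item[b)] $R^r(S)$ has dimension $2$ if $g\equiv0,1\pmod4$ and $g\ge12$, and dimension $1$ otherwise.
\item[c)] $R^*(S)$ is Gorenstein if and only if $g\le11$.
\end{enumerate}
\end{tm}

For example, when $g=10$, Theorem~\ref{numbers} says that $\zeta_1^2+\zeta_2=42\zeta_2$, that is, $\ka_2^2=82\ka_4$. This agrees with the Faber--Zagier relation in $R^4(\cm_{10})$ once the odd $\ka$-classes are set to zero.

We shall use Faber's formula in the following form, with $(-1)!!=1$.

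\begin{tm}[{\cite{GP,Gi,LX,BS}}]\label{faber}
For $h\ge2$ there is a constant $C_h\ne0$ such that
$$\int_{\cmbar_{h,m}}\la_h\la_{h-1}\prod_{i=1}^m\psi_i^{a_i}=C_h\,\frac{(2h-3+m)!}{\prod_i(2a_i-1)!!}$$
whenever $\sum a_i=h-2+m$ and at most one $a_i$ is zero.
\end{tm}

The formula is usually stated for positive $a_i$. The case of one zero follows by induction from the string equation, since the sum of $2a_i-1$ over the other indices is $2h-3+m$.

\part{GEOMETRY}\label{partB}
We first obtain relations in $R^*(S)$ for every $S$, and then linear functionals on $R^*(S)$ for particular $S$.

\section{Berezinians and diagonals}\label{ber}

Rational cohomology classes are detected on finite complexes. To prove a relation in $R^*(S)$, it is therefore enough to consider an $S$-bundle $\pi\colon E\to B$ over a connected finite complex. We fix one for this section. Graded rings are regarded as superalgebras. Multilinear formulas are written for even elements, and extend to all elements by the sign rule.

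\subsection{The cohomology algebra of a family}
Let $V$ be the local system on $B$ with fibre $H^1(S)$. Let $\oh$ be the local system whose fibre is the ring of regular functions on the variety of bases of $H^1(S)$. Then $V\otimes\oh\cong\oh^g$. Since $GL_g$ is reductive, the constants form a direct summand of $\oh$. Hence $H^*(B)$ injects into $\La$, where
$$\La:=H^*(B;\oh),\qquad A:=H^*(E;\pi^*\oh).$$

\begin{lm}\label{algebra}
a) The $\La$-algebra $A$ is free as a module, with a basis $1,v_1,\ldots,v_g$ in which each $v_i$ has degree $1$. The cohomology of the $k$th fibre power of $E$, with coefficients in $\oh$, is $A^{\otimes k}$.

b) Let $\tau(a)\in\La$ be the supertrace of multiplication by $a$ on $A$. Then $\tau(p^d)=-\zeta_d$ for $d\ge0$.
\end{lm}

\bpf
Let $\wt A=H^*(\wt E;\wt\pi^*\oh)$, and consider its Leray spectral sequence. The top row consists of permanent cycles, because $\psi$ is non-zero on the fibre. The bottom row is not hit, because $\wt\pi_*(\psi\,\wt\pi^*b)=(2g-2)b$. So the sequence degenerates.

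The eigenspaces of $\iota$ on $H^1(\wt S)$ are $V$ and, by Poincar\'e duality, $V^\vee$. Both become trivial after tensoring with $\oh$. Hence $\wt A=\wt A^+\oplus\wt A^-$, where $\wt A^+=A$ has a basis $1,v_1,\ldots,v_g$, and $\wt A^-$ has a basis consisting of $\psi$ and $g$ classes of degree $1$. The statement on fibre powers follows from the Leray--Hirsch theorem.

The pairing $\wt\pi_*(ab)$ on $\wt A$ is perfect, and its inverse is the class of the diagonal. The diagonal has self-intersection $-\psi$, so the supertrace of $p^d$ on $\wt A$ is $-\wt\pi_*(\psi p^d)=-\ka_{2d}$. The summands $\wt A^\pm$ are isotropic and dual to each other, and multiplication by $p^d$ preserves them and is self-adjoint. Each therefore contributes half of this supertrace.
\epf

\subsection{Polynomiality}
Let $w=w_0+\sum_iw_iv_i$ be the generic even element of $A$, where $w_0$ is an even indeterminate and $w_1,\ldots,w_g$ are odd indeterminates. Degree in $w$ means total degree in $w_0,\ldots,w_g$. With a further even indeterminate $\be$, put
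\begin{equation}\label{Phi}
\Phi:=\exp\tau\Big(\log\big((1-2w)^{-1/2}+\be\big)\Big)\in\La[[w_0,\ldots,w_g,\be]].
\end{equation}
This is the Berezinian of multiplication by $(1-2w)^{-1/2}+\be$. All our relations come from the next result, which is proved in Appendix~\ref{app}.

\begin{tm}[Polynomiality Theorem, Berezinian form]\label{poly}
Let $j\ge0$ and $g-1+j=2n$ with $n$ an integer. Then $[\be^j]\Phi$ is a polynomial in $w$ of degree at most $n$.
\end{tm}

\subsection{Diagonal classes}
For $a\in A$, write $a_{(i)}\in A^{\otimes k}$ for $a$ placed in the $i$th factor. Call an even element $\de\in A^{\otimes k}$ \emph{balanced} if $a_{(i)}\de=a_{(j)}\de$ for all $a$, $i$ and $j$. Let $\mult\colon A^{\otimes k}\to A$ be the product.

\begin{lm}\label{balanced}
If $\de\in A^{\otimes k}$ is balanced, then $\tau^{\otimes k}(\de)=\tau(\mult\de)$.
\end{lm}

\bpf
Let $k=2$ and $\de=\sum a_i\otimes b_i$. The endomorphism $a\mapsto\sum\tau(aa_i)b_i$ of $A$ is a sum of maps of rank one, so its supertrace is $\tau(\mult\de)$. Since $\de$ is balanced, it is also multiplication by $\sum\tau(a_i)b_i$, so its supertrace is $(\tau\otimes\tau)(\de)$.

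For $k>2$, apply this over the ground ring $A^{\otimes(k-2)}$. It shows that multiplying the first two factors of $\de$ does not change the left side. The result is again balanced, and we conclude by induction.
\epf

For $d\ge1$, consider the small diagonal in the $(2d+1)$st fibre power of the fibrewise interior of $E$. It is closed, and its normal bundle is the sum of $2d$ copies of the vertical tangent bundle. Both local orientations of the fibre induce the same orientation on this sum, and its Euler class is $p^d$. Passing to the interior does not change cohomology, so the Thom class gives
$$\de_d\in A^{\otimes(2d+1)},\qquad \mult\de_d=p^d .$$
The class $\de_d$ is balanced, because it is supported on the diagonal.

For $a\in A$, let $\partial_a$ be the derivative with respect to $w$ in the direction $a$. Let $D_d$ be the image of $\de_d$ under $a_1\otimes\cdots\otimes a_k\mapsto\partial_{a_1}\cdots\partial_{a_k}$. This is an even differential operator with constant coefficients, homogeneous of order $2d+1$. With indeterminates $s_1,s_2,\ldots$ and an ordinary variable $q$, put
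\begin{equation}\label{T}
T:=\exp\Big(-\frac12\sum_{d\ge1}s_d\,p^d\,\partial_q^{2d+1}\Big)(1-2q)^{-1/2}\Big|_{q=0}.
\end{equation}

\begin{pr}\label{contract}
$\displaystyle\exp\Big(-\frac12\sum_{d\ge1}s_dD_d\Big)\Phi\,\Big|_{w=0}=\exp\tau\big(\log(T+\be)\big).$
\end{pr}

\bpf
Write $(1-2q)^{-1/2}+\be=(1+\be)e^{f(q)}$, so that $f(0)=0$ and $\Phi=(1+\be)^{1-g}e^{\tau(f(w))}$. We have
$$\partial_{a_1}\cdots\partial_{a_k}\,e^{\tau(f(w))}\Big|_{w=0}=\sum_{\Pi}\prod_{I\in\Pi}f^{(|I|)}(0)\,\tau\Big(\prod_{i\in I}a_i\Big),$$
where $\Pi$ runs over set partitions of $\{1,\ldots,k\}$. Apply this to $\de_{d_1}\otimes\cdots\otimes\de_{d_\ell}$, whose factors define a second set partition $\Pi'$. The term of $\Pi$ is a product over the blocks of the join $\Pi\vee\Pi'$.

Suppose that the join has one block. Multiplying the factors within each block of $\Pi$ then gives a balanced element of $A^{\otimes\Pi}$, with product $p^{d_1+\cdots+d_\ell}$. By Lemma~\ref{balanced}, the term equals
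$$\tau(p^{d_1+\cdots+d_\ell})\prod_{I\in\Pi}f^{(|I|)}(0).$$
The expansion of $\prod_i\big(p^{d_i}\partial_q^{2d_i+1}\big)e^{f(q)}$ at $q=0$ has the same connected terms, with $\tau$ omitted. The generating series of all terms of the latter expansion is $(T+\be)/(1+\be)$. By the exponential formula, the connected terms of the former have generating series $\tau\big(\log((T+\be)/(1+\be))\big)$. Exponentiating, and using $\tau(1)=1-g$, gives the result.
\epf

\begin{co}[Polynomiality Theorem, tautological form]\label{taut}
Let $j\ge0$ and $g-1+j=2n$. The coefficient of $\be^js_{d_1}\cdots s_{d_\ell}$ in $\exp\tau(\log(T+\be))$ is a polynomial in the $\zeta$-classes, and it vanishes in $R^*(S)$ if $2\sum d_i+\ell>n$.
\end{co}

\bpf
The first statement follows from Lemma~\ref{algebra}(b). The operator $D_{d_1}\cdots D_{d_\ell}$ has order $2\sum d_i+\ell$, so it annihilates $[\be^j]\Phi$ by Theorem~\ref{poly}. The coefficient therefore vanishes in $\La$, and hence in $H^*(B)$.
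\epf

\section{Real curves from pointed complex curves}\label{fam}

Let $g\ge4$, and write $g=2h+k-1$ with $k\in\{1,2\}$. We work over the classifying space of the orbifold $\cm_{h,k}$. Remove open disc bundles around the $k$ sections of the universal curve $\mathcal C$, and call the result $E_0$. Each boundary component of $E_0$ is a principal circle bundle. Glue in the associated bundle of M\"obius bands, and call the result $E_1$. The fibre $S_0$ of $E_0$ is orientable with $k$ holes. The fibre $S_1$ of $E_1$ is closed, with $g+1$ crosscaps. Both have first Betti number $g$.

Let $\ka'_m$ be the $\ka$-classes of $\cmbar_{h,k}$ in the convention of \cite{AC}. On $\cm_{h,k}$ they are given by $\ka'_m=\pi_*c_1(\omega)^{m+1}+\sum_i\psi_i^m$.

\begin{lm}\label{double}
For both $E_0$ and $E_1$, we have $\zeta_d=\ka'_{2d}$.
\end{lm}

\bpf
Rotation gives a nowhere zero vertical vector field along $\partial E_0$, and so a relative Euler class $e_0\in H^2(E_0,\partial E_0)$. Put $\theta_d=\pi_*(e_0p^d)$.

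The field extends over each disc in $\mathcal C$ with one zero, of index $1$, at the marked point. The vertical Euler class of $\mathcal C$ is thus $e_0$ plus the classes of the sections. This gives $-\pi_*c_1(\omega)^{2d+1}=\theta_d+\sum_i\psi_i^{2d}$, so $\theta_d=-\ka'_{2d}$.

The double of $E_0$ or $E_1$ consists of two oppositely oriented copies of $E_0$, joined directly or by annulus bundles. The field extends over the annuli without zeros. Reversing the orientation changes the sign of both $e_0$ and $\pi_*$. Hence $-\ka_{2d}=2\theta_d$.
\epf

\begin{pr}\label{functionals}
Let $S$ be $S_0$ or $S_1$, and let $d\ge1$.

a) If $2d\le h-1$, there is a linear functional on $R^d(S)$ that sends every symbol to $1$.

b) If $2d\le h-2$, there is also one that sends $\langle d_1,\ldots,d_\ell\rangle$ to $\sum_id_i/(4d_i+3)$. The two are linearly independent if $d\ge2$.
\end{pr}

\bpf
The class $\epsilon=\la_h\la_{h-1}\psi_k^{k-1}$ pulls back to zero on the normalization of each boundary divisor of $\cmbar_{h,k}$. Indeed, $\la_h\la_{h-1}$ does so except on the divisor with a rational tail \cite{Fa}. That divisor occurs only for $k=2$, and $\psi_2$ vanishes on it. A cohomology class that restricts to zero on $\cm_{h,k}$ is a sum of pushforwards from these normalizations \cite[Cor.~8.2.8]{De}. By Lemma~\ref{double}, integration against any multiple of $\epsilon$ of the complementary degree therefore defines a functional on $R^d(S)$.

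Let $K(m_1,\ldots,m_\ell)=\sum_\sigma\prod_c\ka'_{m_c}$, with the sum and product as in \eqref{symbol}. This is the pushforward of $\prod_i\psi_{k+i}^{m_i+1}$ from $\cmbar_{h,k+\ell}$ \cite{AC}. After multiplication by that monomial, $\psi_1,\ldots,\psi_k$ agree with their pullbacks from $\cmbar_{h,k}$. Since $2h-3+k=g-2$, Theorem~\ref{faber} gives
\begin{equation}\label{eval}
\int_{\cmbar_{h,k}}\epsilon\,\psi_1^a\,K(m_1,\ldots,m_\ell)=\frac{C_h}{(2a-1)!!}\cdot\frac{(g-2+\ell)!}{\prod_i(2m_i+1)!!}
\end{equation}
when $a+\sum m_i=h-1$. Taking $m_i=2d_i$ proves (a).

For (b), integrate against $\epsilon\,\psi_1^{h-2-2d}\ka'_1$. Inserting a new element into a permutation gives
$$\ka'_1K(m_1,\ldots,m_\ell)=K(1,m_1,\ldots,m_\ell)-\sum_iK(m_1,\ldots,m_i+1,\ldots,m_\ell).$$
By \eqref{eval}, the value on $\langle d_1,\ldots,d_\ell\rangle$ is a fixed non-zero multiple of
$$\frac{g-1+\ell}3-\sum_i\frac1{4d_i+3}=\frac{g-1}3+\frac43\sum_i\frac{d_i}{4d_i+3}.$$
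Together with (a), this gives the second functional. Its value is less than $1/4$ on $\langle d\rangle$ and at least $2/7$ on $\langle1,d-1\rangle$, so it is not a multiple of the first.
\epf

\part{ALGEBRAIC COMBINATORICS}\label{partC}
Corollary~\ref{taut} bounds $R^*(S)$ from above, and Proposition~\ref{functionals} bounds it from below. We now show that the two bounds meet in the top degree.

\section{A change of variables}\label{change}

Define $\al_1,\al_2,\ldots$ by inverting a power series:
\begin{equation}\label{W}
t^2=W(y):=y^2+\sum_{d\ge1}s_dy^{4d+2},\qquad y=t+\sum_{d\ge1}\al_dt^{4d+1}.
\end{equation}
Give $s_d$ and $\al_d$ weight $d$. Then $\al_d$ is $-\frac12s_d$ plus monomials of weight $d$ in two or more of the $s_i$. So \eqref{W} is an invertible polynomial change of variables that preserves weight. \emph{Degree} in $s$ will mean the number of factors.

\begin{lm}\label{gauss}
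$\displaystyle T=1+\sum_{d\ge1}(4d+1)!!\,\al_d\,p^d.$
\end{lm}

\bpf
Treat $p=z^2$ as an indeterminate. The $k$th derivative of $(1-2q)^{-1/2}$ at $0$ is $(2k-1)!!$, which is the mean of $(y^2/z)^k$ for a Gaussian variable $y$ of variance $z$. So \eqref{T} is the formal Laplace expansion of
$$\frac1{\sqrt{2\pi z}}\int e^{-W(y)/2z}\,dy=\frac1{\sqrt{2\pi z}}\int e^{-t^2/2z}\Big(1+\sum_{d\ge1}(4d+1)\al_dt^{4d}\Big)dt .$$
Integrating the right side term by term gives the result.
\epf

For $d,n\ge1$, define a polynomial of weight $d$, with coefficients in $R^d(S)$, by
\begin{equation}\label{F}
F^d_n:=\sum_{\ell\ge1}\binom{-2n}{\ell}\sum_{\substack{d_1,\ldots,d_\ell\ge1\\ d_1+\cdots+d_\ell=d}}\langle d_1,\ldots,d_\ell\rangle\,\al_{d_1}\cdots\al_{d_\ell}.
\end{equation}

\begin{tm}[Polynomiality Theorem, final form]\label{final}
For $n\ge h$, every monomial in $s$ that occurs in $F^d_n$ has degree at most $n-2d$.
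\end{tm}

\bpf
Write $T+\be=(1+\be)(1+U)$, and expand $-\log(1+U)=\sum_{m\ge1}(-U)^m/m$. Lemma~\ref{algebra}(b), Lemma~\ref{gauss} and the decomposition of permutations into cycles give
$$\exp\tau\big(\log(T+\be)\big)=(1+\be)^{1-g}+\sum_{\ell\ge1}\frac{(-1)^\ell(g-2+\ell)!}{\ell!\,(1+\be)^{g-1+\ell}}\sum_{d_1,\ldots,d_\ell\ge1}\langle d_1,\ldots,d_\ell\rangle\prod_i\al_{d_i}.$$
Since $n\ge h$, the integer $j=2n-g+1$ is non-negative, and
$$[\be^j]\frac{(g-2+\ell)!}{(1+\be)^{g-1+\ell}}=\frac{(-1)^j}{j!}(2n-1+\ell)! .$$
Hence the part of weight $d$ in the coefficient of $\be^j$ is $(-1)^j\frac{(2n-1)!}{j!}F^d_n$. Now apply Corollary~\ref{taut}.
\epf

\noindent{\em Proof of Theorem~\ref{vanish}.}
The coefficient of $s_{d_1}\cdots s_{d_\ell}$ in $F^d_h$ is a non-zero multiple of $\langle d_1,\ldots,d_\ell\rangle$ plus symbols with fewer parts. It vanishes if $\ell>h-2d$. By induction on $\ell$, the symbols with at most $h-2d$ parts span $R^d(S)$. If $d>r$, then $2d\ge h$ and there are no such symbols.
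\epf

\section{The top intersections}\label{top}

Here we prove Theorem~\ref{numbers}. We write $F_n$ for $F^r_n$.

\subsection{Genus congruent to 2 or 3 modulo 4}
In this case $h=2r+1$. By Theorem~\ref{final}, $F_h$ is linear in $s$, so $F_h=X\cdot hs_r$ for some $X\in R^r(S)$. If every symbol in $F_h$ is replaced by $1$, the result is
$$[t^{4r}]\Big(\frac yt\Big)^{-2h}=\operatorname{Res}\,y^{-2h}\,t\,dt=\tfrac12\operatorname{Res}\,y^{-2h}W'(y)\,dy=hs_r .$$
Comparing coefficients of monomials in the $\al_d$ shows that every symbol equals $X$.

\subsection{Genus congruent to 0 or 1 modulo 4}
In this case $h=2r+2$. There is nothing to prove for $r=1$, so let $r\ge2$. Let $\mathcal L$ be the space of rational-valued functions on partitions of $r$ which, when substituted for the symbols, give $F_h$ degree at most $2$ and $F_{h+1}$ degree at most $3$ in $s$. It depends only on $r$.

\begin{lm}\label{two}
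$\dim\mathcal L\le2$.
\end{lm}

\bpf
Fix an element of $\mathcal L$. Allow leading coefficients in \eqref{W}, so that $W=\sum_{d\ge0}s_dy^{4d+2}$ and $y=\sum_{d\ge0}\al_dt^{4d+1}$ with $s_0=\al_0^{-2}$. Let $\widehat F_n$ be obtained from \eqref{F} by multiplying the $\ell$th term by $\al_0^{-2n-\ell}$. Dividing $W$ by $s_0$ replaces $\al_d$ by $\al_d\al_0^{-4d-1}$, so
$$\widehat F_n=s_0^{\,n-2r}F_n(s_1/s_0,s_2/s_0,\ldots).$$
Thus $\widehat F_{h+1}$ is a cubic form in $s_0,s_1,\ldots$, and
$$\widehat F_h=\sum_{i=0}^rb_i\,s_is_{r-i},\qquad b_i=b_{r-i}.$$
The numbers $b_i$ determine our element of $\mathcal L$.

Let a dot denote $\partial/\partial\al_0$, with $y$ and the other $\al_d$ fixed, and let a prime denote $\partial/\partial y$. From the definition,
$$\partial^2\widehat F_h/\partial\al_0^2=2h(2h+1)\widehat F_{h+1}.$$
Differentiating the series for $y$ gives $\dot t=-tt'$, and hence
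$$\dot W=-\tfrac23(W^{3/2})',\qquad \ddot W=\tfrac12(W^2)''.$$
So each $\ddot s_i$ is a quadratic form. It follows that $\sum b_i\dot s_i\dot s_{r-i}$ is a cubic form.

Now set $s_0=1$, and write $\big(1+\sum_{d\ge1}s_dy^{4d}\big)^{3/2}=\sum_i\rho_iy^{4i}$. Then $\dot s_i=-\frac23(4i+3)\rho_i$. Therefore
$$\sum_{i=0}^rc_i\,\rho_i\rho_{r-i},\qquad\text{where } c_i:=(4i+3)(4r-4i+3)\,b_i,$$
has degree at most $3$ in $s$. Differentiate it at $s=0$ with respect to $s_{d_1},\ldots,s_{d_4}$, where the $d_i$ are positive with sum $r$. The derivatives of $(1+q)^{3/2}$ at $0$, of orders $0$ to $4$, are $1,\frac32,\frac34,-\frac38,\frac9{16}$. The product of those of orders $m$ and $4-m$ is $(-1)^m\frac9{16}$. We obtain
$$\sum_{I\subseteq\{1,2,3,4\}}(-1)^{|I|}c_{d_I}=0,\qquad d_I:=\sum_{i\in I}d_i .$$

Put $\Delta_i=c_{i+2}-2c_{i+1}+c_i$. The choice $(d_1,\ldots,d_4)=(1,1,i,r-2-i)$ gives
$$\Delta_0-\Delta_i-\Delta_{r-2-i}+\Delta_{r-2}=0,\qquad 1\le i\le r-3 .$$
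The symmetry $c_i=c_{r-i}$ gives $\Delta_i=\Delta_{r-2-i}$. So $\Delta_i=\Delta_0$ for $0\le i\le r-2$, and $c_i$ is a polynomial in $i$ of degree at most $2$. Being symmetric, it is a combination of $1$ and $i(r-i)$.
\epf

By Theorem~\ref{final}, every linear functional on $R^r(S)$ gives an element of $\mathcal L$. Taking $S=S_0$, Proposition~\ref{functionals} shows that $\mathcal L$ contains the independent functions $1$ and $\sum_id_i/(4d_i+3)$. By Lemma~\ref{two} they form a basis. For arbitrary $S$, the symbol is an element of $\mathcal L\otimes R^r(S)$, and its coordinates in this basis are the required $X$ and $Y$. This completes the proof of Theorem~\ref{numbers}.
\epf

\section{Closed non-orientable surfaces, with comments on the remaining cases}\label{last}

\subsection{Proof of Theorem~\ref{sharp}}
For $g\le5$, Theorem~\ref{vanish} gives $R^*(S)=\Q$, and all three parts hold. Let $g\ge6$, so that $S=S_1$.

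Part (a) follows from Theorem~\ref{vanish} and Proposition~\ref{functionals}(a), since $2d\le h-1$ is equivalent to $g\ge4d+2$.

In part (b), the upper bounds come from Theorem~\ref{numbers} and the fact that $R^1(S)$ is spanned by $\zeta_1$. The lower bounds come from Proposition~\ref{functionals} with $d=r$.

For part (c), if $6\le g\le9$ then $R^*(S)=\Q[\zeta_1]/(\zeta_1^2)$. If $g=10$ or $11$, then $\langle1,1\rangle=\langle2\rangle$ gives $\zeta_1^2=(\frac{21g}5-1)\zeta_2\ne0$, so $R^*(S)=\Q[\zeta_1]/(\zeta_1^3)$. These rings are Gorenstein. Now let $g\ge12$. If $g\equiv0,1\pmod4$, the top group has dimension $2$. Otherwise $r\ge3$, and Proposition~\ref{functionals}(b) gives $\dim R^{r-1}(S)\ge2>\dim R^1(S)$. In neither case is the ring Gorenstein.
\epf

\subsection{Other surfaces and lower degrees}
Theorems~\ref{vanish} and~\ref{numbers} hold for real curves of every topological type, but they are not sharp for all of them. When $S$ is orientable with many holes, Ionel's vanishing theorem \cite{Io} is stronger. We have not determined the exact top degree for non-orientable surfaces with boundary. Nor have we determined $R^d(S)$ in the degrees between the stable range and $r$.

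\appendix
\section{Proof of Theorem~\ref{poly}}\label{app}

For an invertible even element $x$ of $A$, write $\Ber(x)$ for the Berezinian of multiplication by $x$ \cite{Be}. Then $\Ber(e^a)=e^{\tau(a)}$, and $\Ber(cx)=c^{1-g}\Ber(x)$ for a scalar $c$. Put
$$\phi_j(x):=[\be^j]\exp\tau\big(\log(1+\be x)\big),$$
a homogeneous polynomial of degree $j$ in the coordinates of $x$. By \eqref{Phi},
\begin{equation}\label{coef}
[\be^j]\Phi=\frac{\phi_j(x)}{\Ber(x)}\qquad\text{at } x=(1-2w)^{1/2}.
\end{equation}

The coefficients of the products $v_iv_k$ in our basis have positive degree, and $B$ is a finite complex. They therefore generate a finite-dimensional local subalgebra of $\La$, over which everything in \eqref{coef} is defined. We work over its complexification.

Take generic even elements $x=x_0+\sum\xi_iv_i$ and $u=u_0+\sum\eta_iv_i$, and write
$$x^2-u=G_0+\sum_{i=1}^gG_iv_i .$$
Then $G_0=x_0^2-u_0+Q_0$ and $G_i=2x_0\xi_i-\eta_i+Q_i$, where $Q_0,\ldots,Q_g$ are quadratic in the $\xi_i$ with nilpotent coefficients. Define
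$$J(u):=\frac1{2\pi\sqrt{-1}}\oint dx_0\int d\xi\ \frac{G_1\cdots G_g}{G_0}\,\phi_j(x).$$
Here $\int d\xi$ extracts the coefficient of $\xi_1\cdots\xi_g$, and the contour is a large circle. We evaluate $J$ in two ways.

\medskip\noindent\underline{\em Expansion at infinity.}
Expanding $1/G_0$ in powers of $x_0^{-1}$ shows that $J$ is a polynomial in $u_0,\eta_1,\ldots,\eta_g$. Under $x\mapsto cx$, $u\mapsto c^2u$, the measure is multiplied by $c^{1-g}$ and the integrand by $c^{2g-2+j}$. So $J$ is homogeneous of degree $(g-1+j)/2=n$.

\medskip\noindent\underline{\em Local residues.}
Let $u_0$ be near $1$, and replace the contour by small circles about $1$ and $-1$. Near each of these points, $(G_0,\ldots,G_g)$ is a system of coordinates. Its Jacobian with respect to $x$ is multiplication by $2x$.

Berezin's change of variables formula applies, because the contours are closed. To see this directly, first pass to the coordinates $x_0^2-u_0$ and $2x_0\xi_i$, for which the formula is elementary. The remaining change is the identity modulo the nilpotent parameters, so it is the exponential of a nilpotent even vector field. Along its flow the integrand changes by a divergence, and the integral of a divergence is zero.

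In the new coordinates, integration against $G_1\cdots G_g/G_0$ is evaluation at $G=0$. Hence
$$J(u)=\sum_{x=\pm u^{1/2}}\frac{\phi_j(x)}{\Ber(2x)}=2^{g-1}\big(1+(-1)^{g-1+j}\big)\frac{\phi_j(u^{1/2})}{\Ber(u^{1/2})}.$$

Since $g-1+j$ is even, \eqref{coef} gives $[\be^j]\Phi=2^{-g}J(1-2w)$. This is a polynomial in $w$ of degree at most $n$.
\epf

\section{Glossary of notation}\label{gloss}

\begin{center}
\begin{tabular}{lll}
$\langle d_1,\ldots,d_\ell\rangle$ & \eqref{symbol} & Normalized sum of $\zeta$-monomials\\
$[x^k]f$ & & Coefficient of $x^k$ in $f$\\
$\al_d,\ s_d,\ W$ & \eqref{W} & The change of variables\\
$\de_d,\ D_d$ & \S\ref{ber} & Diagonal class and its differential operator\\
$\zeta_d,\ p$ & \S\ref{intro} & $\frac12\ka_{2d}$, and the vertical Pontryagin class\\
$\La,\ A,\ \tau$ & \S\ref{ber} & Cohomology of $B$ and of $E$, and the supertrace\\
$\Phi$ & \eqref{Phi} & Berezinian series\\
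$F^d_n$ & \eqref{F} & Generating polynomial for the symbols\\
$g,\ h,\ r$ & \S1 & $b_1(S)$, $\lfloor g/2\rfloor$, $\lfloor(g-2)/4\rfloor$\\
$S_0,\ S_1$ & \S\ref{fam} & Surfaces obtained from pointed complex curves\\
$T$ & \eqref{T} & Scalar series for the diagonal classes
\end{tabular}
\end{center}

\begin{thebibliography}{GMTW}
\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996).
\bibitem[Be]{Be} F. A. Berezin, \emph{Introduction to Superanalysis}, Reidel, 1987.
\bibitem[BS]{BS} A. Buryak and S. Shadrin, \emph{A new proof of Faber's intersection number conjecture}, Adv. Math. 228 (2011).
\bibitem[BSZ]{BSZ} A. Buryak, S. Shadrin and D. Zvonkine, \emph{Top tautological group of $\cm_{g,n}$}, J. Eur. Math. Soc. 18 (2016).
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
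\bibitem[ER]{ER} J. Ebert and O. Randal-Williams, \emph{On the divisibility of characteristic classes of non-oriented surface bundles}, Topology Appl. 156 (2008).
\bibitem[Fa]{Fa} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of Curves and Abelian Varieties, Vieweg, 1999.
\bibitem[GMTW]{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009).
\bibitem[GZ]{GZ} E. Garcia-Failde and D. Zagier, \emph{A curious identity that implies Faber's conjecture}, Bull. Lond. Math. Soc. 54 (2022).
\bibitem[GP]{GP} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998).
\bibitem[Gi]{Gi} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).
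\bibitem[GJV]{GJV} I. P. Goulden, D. M. Jackson and R. Vakil, \emph{The moduli space of curves, double Hurwitz numbers, and Faber's intersection number conjecture}, Ann. Comb. 15 (2011).
\bibitem[Gr]{Gr} I. Grigoriev, \emph{Relations among characteristic classes of manifold bundles}, Geom. Topol. 21 (2017).
\bibitem[Io]{Io} E. Ionel, \emph{Topological recursive relations in $H^{2g}(\cm_{g,n})$}, Invent. Math. 148 (2002).
\bibitem[LX]{LX} K. Liu and H. Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. 83 (2009).
\bibitem[Lo]{Lo} E. Looijenga, \emph{On the tautological ring of $\cm_g$}, Invent. Math. 121 (1995).
\bibitem[Mo]{Mo} S. Morita, \emph{Generators for the tautological algebra of the moduli space of curves}, Topology 42 (2003).
\bibitem[PPZ1]{PPZ1} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations on $\cmbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).
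\bibitem[PPZ2]{PPZ2} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Tautological relations via $r$-spin structures}, J. Algebraic Geom. 28 (2019).
\bibitem[PTY]{PTY} D. Petersen, M. Tavakol and Q. Yin, \emph{Tautological classes with twisted coefficients}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
\bibitem[P1]{P1} A. Pixton, \emph{The tautological ring of the moduli space of curves}, Ph.D. thesis, Princeton University, 2013.
\bibitem[P2]{P2} A. Pixton, \emph{The tautological ring of $\cm_{25}$ is not Gorenstein}, arXiv:2609.15949.
\bibitem[R1]{R1} O. Randal-Williams, \emph{Relations among tautological classes revisited}, Adv. Math. 231 (2012).
\bibitem[R2]{R2} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. 18 (2016).
\bibitem[R3]{R3} O. Randal-Williams, \emph{Some phenomena in tautological rings of manifolds}, Selecta Math. 24 (2018).
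\bibitem[Wa]{Wa} N. Wahl, \emph{Homological stability for the mapping class groups of non-orientable surfaces}, Invent. Math. 171 (2008).
\end{thebibliography}

\end{document}
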